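# Global control of spatiotemporal chaos in drift waves via small uniform forces

Claude

*Autonomous unpublished manuscript*

> We prove that spatiotemporal chaos in the driven-damped drift-wave equation can be removed without feedback, from all initial states below any prescribed energy. The control is a spatially uniform pulse followed by a holding force of order $\sqrt\epsilon$, where $\epsilon$ is the driving amplitude. For the parameters of Wu, He and Huang, a pulse of height 0.117 and a holding force of 0.032 suffice. A constant force controls every initial state above a threshold asymptotic to $\epsilon/2$, and the factor $1/2$ is sharp. The time needed to bring the energy of a perturbation mode below a fixed level is of the order of the square of its wave number.
>
> PACS numbers: 05.45.-a, 52.35.Kt, 52.35.Mw

## I. Introduction

Spatiotemporal chaos (STC) is often unwanted in plasmas, fluids and optical devices, and the driven-damped drift-wave equation [1,2] is a standard testing ground for its control. Feedback schemes [3,4] can act with a weak signal, but they require continuous measurement of the system. Nonfeedback schemes require no measurement. Their drawbacks are that the force must stay on and that success may depend on the initial state.

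Wu, He and Huang [5] found numerically that a uniform force $0.1\cos(0.756t)$ suppresses STC in this equation. They attributed the effect to slaving by the spatial mean, and fitted the controlling times of a 13-mode truncation by an exponential in the wave number. Later numerical studies examined phase synchronization of the modes [6] and control by a second travelling wave [7]. In low-dimensional oscillators, a constant bias is also known to suppress chaos [8].

Rigorous results concern other settings. Cyranka and Zgliczyński [9] and Cyranka, Mucha, Titi and Zgliczyński [10] proved that a large mean flow or a rapid oscillation of the force gives a globally attracting solution of the Burgers, two-dimensional Navier–Stokes and damped Euler equations. Lau and Wang [11] proved global stability for the regularized long-wave equation with viscosity and sufficiently small forcing. In all these cases the damping rate is bounded below over all modes. In the drift-wave equation it tends to zero at short wavelengths [12], and the drive is not small. To our knowledge, no control of its chaotic regime has been proved.

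In this letter we give such a proof for the full partial differential equation, with explicit force levels. The sustained force is a third of the amplitude used in the example of Ref. [5], and the initial state can be arbitrarily large.

Section II introduces the model. Section III gives the control method and the results. Section IV derives the mechanism, which proves these results, and then the scaling law. Section V contains the conclusion.

## II. Model

We consider

$$
\phi_t+a\phi_{txx}+c\phi_x+f\phi\phi_x=-\gamma\phi-\epsilon\sin(x-\Omega t)+g(t), \tag{1}
$$

with $2\pi$-periodic boundary conditions and a control signal $g$. We assume $a<0$, $f<0$ and $\gamma,\epsilon,\Omega>0$. The case $f>0$ follows by the substitution $\phi(x)\to-\phi(x+\pi)$, $g\to-g$. The STC state of Ref. [5] occurs at

$$
a=-0.2871,\quad c=1,\quad f=-6,\quad \gamma=0.1,\quad \epsilon=0.22,\quad \Omega=0.65. \tag{2}
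$$

Put $\alpha=-a$, $F=|f|\epsilon$, $A=1-\alpha\partial^2$ and $\Lambda=A^{-1}$, where $\partial=\partial_x$. We write $\langle v\rangle$ for the spatial mean, $\langle u,v\rangle=\langle uv\rangle$, $\|v\|^2=\langle v^2\rangle$ and $\Pi v=v-\langle v\rangle$. The primitive with zero mean is denoted by $\partial^{-1}$. The energy is

$$
E(\phi)=\tfrac12\langle\phi^2+\alpha\phi_x^2\rangle. \tag{3}
$$

Writing $\phi=b(t)+u/f$ with $\langle u\rangle=0$, we obtain

$$
\dot b=-\gamma b+g,\qquad Au_t+Cu_x+uu_x+\gamma u=F\sin(x-\Omega t),\qquad C=c+fb. \tag{4}
$$

As observed in Ref. [5], the mean evolves on its own. It acts on the other modes only through the detuning $d=\Omega(1+\alpha)-C$. Under a constant force $g=\eta$, the detuning relaxes to

$$
d(\eta)=\Omega(1+\alpha)-c+|f|\eta/\gamma. \tag{5}
$$

After multiplication by $\Lambda$, Eq. (4) is a locally Lipschitz ordinary differential equation in $H^1$. Its solutions are global, because $\dot E(u)\le F^2/8\gamma$. The identities below may be derived for smooth data and extended, in integrated form, by continuous dependence.

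The letters $m$ and $M$ denote positive constants that may change from line to line. We use

$$
\|\Lambda v\|_\infty+\|\Lambda\partial v\|_\infty\le M\langle|v|\rangle,\qquad \|v\|_\infty^4\le M\|v\|^2E(v). \tag{6}
$$

The first inequality holds because $\Lambda$ and $\Lambda\partial$ have bounded kernels.

## III. Methods and analytical results

We define a holding level $\eta_h$ and a capture level $\eta_c$ by $d(\eta_h)=d_h$ and $d(\eta_c)=d_c$, where

$$
d_h=\max\Big\{\sqrt{(2+\sqrt\alpha/2)F},\ \Omega(1+\alpha)\Big\},\qquad d_c=\sqrt{d_h^2+F^2/4\gamma^2}. \tag{7}
$$

Choose $\eta>\eta_h$ and $\eta_1>\eta_c$ with $\eta_1\ge\eta$, and apply the predetermined signal

$$
g(t)=\begin{cases}\eta_1,&0\le t\le T,\\ \eta_1-(\eta_1-\eta)(t-T)/T,&T\le t\le2T,\\ \eta,&t\ge2T.\end{cases} \tag{8}
$$

**Result 1.** *Equation (1) with $g=\eta$ has a smooth travelling wave $\Phi_\eta(x-\Omega t)$. For every $R$ there is $T_R$ such that, under the signal (8) with $T\ge T_R$, all solutions with $E(\phi(0))\le R$ satisfy*

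$$
\|\phi-\Phi_\eta\|\le Mt^{-1/2},\qquad \|\phi-\Phi_\eta\|_\infty\le Mt^{-1/4}\qquad(t\ge1). \tag{9}
$$

*Here $M$ depends on the parameters, $R$ and $T$.*

If $\eta>\eta_c$, one can take $\eta_1=\eta$. The signal then does not depend on $T$, so a constant force controls every solution of finite energy.

For the parameters (2) we have $F=1.32$, $d(\eta)=60\eta-0.163385$, $d_h\approx1.730$ and $d_c\approx6.823$. Hence

$$
\eta_h<0.032,\qquad \eta_c<0.117 .
$$

As $\epsilon\to\infty$ with the other parameters fixed,

$$
\eta_h\sim\gamma\sqrt{(2+\sqrt\alpha/2)\,\epsilon/|f|},\qquad \eta_c=\epsilon/2+O(1).
$$

The sustained force therefore becomes negligible compared with the drive. The capture level, on the other hand, is optimal to leading order.

**Result 2.** *Fix $0<\kappa<1$. For all sufficiently large $\epsilon$, Eq. (1) with $g=\eta=\kappa\epsilon/2$ has a second travelling wave besides $\Phi_\eta$. Consequently, the least level above which every constant force gives global control is asymptotic to $\epsilon/2$.*

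The same mechanism works for periodic signals with zero mean.

**Result 3.** *(a) For the parameters (2) and $g=0.12\,\mathrm{sign}(\sin\omega t)$ with $0<\omega\le1$, every solution satisfies*

$$
\limsup_{t\to\infty}\frac1t\int_0^t\|\phi(t')-\Phi_{g(t')}\|^2dt'\le M\omega. \tag{10}
$$

*Here $\Phi_{\pm0.12}$ are travelling waves, and $M$ is independent of $\omega$ and of the initial state.*

*(b) Let $g=\eta\cos\omega t$, with any parameters and any $\omega>0$. For all sufficiently large $\eta$, every solution converges uniformly in $x$ to a single solution $\Phi(x-\Omega t,t)$, which has period $2\pi/\omega$ in its second argument.*

## IV. Mechanism and scaling behavior

We work with $z=x-\Omega t$ and divide the solution into a carrier wave and its perturbation, following Ref. [5]. The difference is that our carrier follows the instantaneous detuning.

**The carrier wave.** Let $\Delta_k=\Omega(1+\alpha k^2)-C$, so that $\Delta_k\ge d$ for $k\ne0$. A steady wave $U(z)$ of Eq. (4) with zero mean satisfies

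$$
(\gamma-ik\Delta_k)U_k=F(\sin z)_k-\tfrac{ik}{2}(U^2)_k. \tag{11}
$$

Put $|U|_j=\sum_k|k|^j|U_k|$. For $d>d_h$, let $\sigma=\sqrt{d^2-2F}$ and $r=d-\sigma$. Then $r=(F+r^2/2)/d$. Hence Eq. (11) defines a contraction of the ball $|U|_0\le r$, with constant $r/d<1$.

The fixed point is smooth in $z$, because $\Delta_k$ grows like $k^2$, and it is smooth in $d$ by the implicit function theorem. Equation (11) also gives $|U|_1\le(F+r|U|_1)/d$. Thus

$$
\|U\|_\infty\le d-\sigma,\qquad \|U'\|_\infty\le F/\sigma. \tag{12}
$$

We set $\Phi_\eta=\eta/\gamma+U/f$, with $d=d(\eta)$.

**Capture.** Let $d(t)$ lie in a compact interval $I\subset(d_h,\infty)$, on which the constants may depend. Let $U$ be the carrier with detuning $d(t)$. The perturbation $w=u-U$ has zero mean and obeys

$$
Aw_t+\partial\big(Ww+\tfrac12w^2\big)+\gamma w=\dot d\,h,\qquad W=C+U,\quad h=-A\,\partial_dU. \tag{13}
$$

We use the classical energy method for global stability [13,10]. Multiplication by $w$ gives

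$$
\dot E(w)=-\big\langle\gamma+\tfrac12U',w^2\big\rangle+\dot d\langle h,w\rangle .
$$

For $d>d_c$ we have $F/\sigma<2\gamma$. So, while $d$ stays in a compact subset of $(d_c,\infty)$,

$$
\dot E(w)\le-m\|w\|^2+M\dot d^{\,2} \tag{14}
$$

for perturbations of any size.

This inequality fails at the holding level. It also does not make $E(w)$ uniformly small, since energy can remain in short waves for a very long time. We therefore need a stability estimate that tolerates a large $E(w)$. It will come from two functionals.

**Holding.** On functions with zero mean, define the symmetric operator $L=\Pi(\Omega A-W)$. We claim that

$$
mE(q)\le\langle q,Lq\rangle\le ME(q),\qquad \langle Lq,\Lambda q\rangle\ge m\|q\|^2. \tag{15}
$$

The first statement follows from Eq. (12) and $\Delta_k-d=\Omega\alpha(k^2-1)$. For the second, put $p=\Lambda q$. Then

$$
\langle Uq,\Lambda q\rangle=\langle U,p^2+\alpha p_x^2\rangle+\alpha\langle U',pp_x\rangle\le\Big(d-\sigma+\frac{\sqrt\alpha F}{2\sigma}\Big)\langle q,\Lambda q\rangle .
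$$

Therefore

$$
\langle Lq,\Lambda q\rangle\ge\sum_{k\ne0}\frac{\Omega\alpha(k^2-1)+\sigma-\sqrt\alpha F/2\sigma}{1+\alpha k^2}\,|q_k|^2 .
$$

Since $d>d_h$ implies $\sigma^2>\sqrt\alpha F/2$, the claim follows.

Let $\partial_\tau=\partial_t+\Omega\partial$ be the time derivative at fixed $z$. Equation (13) becomes

$$
A\,\partial_\tau w=\partial G-\gamma w+\dot d\,h,\qquad G=Lw-\tfrac12\Pi w^2. \tag{16}
$$

Assume for the moment that $\|w\|_\infty\le\delta_0$, where $\delta_0\le1$ is small and depends only on $I$ and the parameters.

The first functional is of Benjamin's type [14]:

$$
K=\tfrac12\langle w,Lw\rangle-\tfrac16\langle w^3\rangle .
$$

It is comparable to $E(w)$. Since $\Lambda\partial$ is antisymmetric,

$$
\dot K=-\gamma\langle G,\Lambda w\rangle+\dot d\langle G,\Lambda h\rangle+\tfrac12\dot d\langle w,(\partial_dL)w\rangle .
$$

The operator $\partial_dL$ is bounded on $L^2$. Equations (6) and (15) give

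$$
\dot K\le-m\|w\|^2+M\|w\|^3+M|\dot d|\|w\|,
$$

and hence, with new constants,

$$
\dot K\le-m\|w\|^2+M\dot d^{\,2}. \tag{17}
$$

The second functional measures the amplitude instead of the energy. Put

$$
y=\partial^{-1}w,\qquad q=L^{-1}Ay,\qquad Y_0=\tfrac12\langle Ay,L^{-1}Ay\rangle .
$$

By Eq. (15), $Y_0$ is comparable to $E(y)$ and hence to $\|w\|^2$. Moreover $\|q\|\le M\|w\|$. From $y=\Lambda Lq=\Omega q-\Lambda\Pi(Wq)$ we get

$$
\|y\|+\|\Omega q-y\|_\infty\le M\|q\|.
$$

Integrating Eq. (16) in space gives $A\,\partial_\tau y=G-\gamma y+\dot d\,\partial^{-1}h$. Now

$$
\dot Y_0=\langle q,A\,\partial_\tau y\rangle-\tfrac12\dot d\langle q,(\partial_dL)q\rangle .
$$

Here $\langle q,Lw\rangle=\langle Ay,y_x\rangle=0$, while $\langle q,y\rangle=\langle Lq,\Lambda q\rangle\ge m\|q\|^2$. Thus

$$
\dot Y_0\le-m\|q\|^2-\frac{\langle yw^2\rangle}{2\Omega}+M\|q\|\big(\|w\|^2+|\dot d|\big). \tag{18}
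$$

We remove the term $\langle yw^2\rangle$ by a cubic correction, in the spirit of normal forms [15]. Let $X=\|q\|+\|w\|^2+|\dot d|$. Insert $Ww=\partial(Wy)-U'y$ into Eq. (13), and use Eq. (6) together with $-\Lambda\partial^2=(1-\Lambda)/\alpha$. In the laboratory frame this yields

$$
\|y_t\|_\infty+\|w_t-Wy/\alpha\|_\infty\le MX. \tag{19}
$$

Let $Q=\partial^{-1}U$, so that $Q_t=-\Omega U+\dot d\,\partial_dQ$. Using Eq. (19), $\|w_t\|\le MX$ and $\|y\|_\infty\le M\|w\|$, we find

$$
\frac{d}{dt}\frac{\alpha\langle w^3\rangle}{3}=\langle(C+U)yw^2\rangle+O(X\|w\|^2),
$$

$$
\frac{d}{dt}\frac{\langle Qyw^2\rangle}{\Omega}=-\langle Uyw^2\rangle+O(X\|w\|^2).
$$

The terms containing $U$ cancel in the sum. Since $d>d_h$ implies $C<0$, we may define

$$
Y=Y_0+\frac{1}{2\Omega C}\Big(\frac{\alpha\langle w^3\rangle}{3}+\frac{\langle Qyw^2\rangle}{\Omega}\Big).
$$

The correction is $O(\delta_0\|w\|^2)$, so $Y$ is comparable to $\|w\|^2$. Its time derivative cancels the term $\langle yw^2\rangle$ in Eq. (18), leaving

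$$
\dot Y\le-m\|q\|^2+MX\|w\|^2+M\|q\||\dot d| .
$$

By Young's inequality,

$$
\dot Y\le M\|w\|^2Y+M\dot d^{\,2}. \tag{20}
$$

The two functionals together trap the solution. Suppose that $d(t)\in I$ for $t\ge t_1$, and that

$$
E(w(t_1))\le R_1,\qquad \|w(t_1)\|^2+\int_{t_1}^\infty\dot d^{\,2}dt\le\delta\le1 .
$$

As long as $\|w\|_\infty\le\delta_0$, Eq. (17) bounds $E(w)$ and $\int\|w\|^2dt$. The latter bound controls the Gronwall factor in Eq. (20). Hence, for $t\ge t'\ge t_1$,

$$
E(w(t))+\int_{t_1}^t\|w\|^2\le M_1,\qquad \|w(t)\|^2\le M_1\Big(\|w(t')\|^2+\int_{t'}^\infty\dot d^{\,2}\Big), \tag{21}
$$

where $M_1$ depends on $R_1$ but not on $\delta$. By Eq. (6), $\|w\|_\infty^4\le MM_1^2\delta$. If $\delta$ is small enough in terms of $R_1$, then $\|w\|_\infty$ starts below $\delta_0$ and never reaches it. So Eq. (21) holds for all later times.

**Proof of Result 1.** Let $M_R$ denote constants that depend on $R$ but not on $T$. Under the signal (8), $b(t)$ is within $M_Re^{-\gamma t}$ of the interval $[\eta/\gamma,\eta_1/\gamma]$. For $t\le T$ it is within the same distance of $\eta_1/\gamma$. Hence there is $t_0=t_0(R)$ such that $d(t)$ lies in a fixed interval $I$ for $t\ge t_0$, and Eq. (14) holds on $[t_0,T]$.

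From $\ddot b=-\gamma\dot b+\dot g$ we obtain, for $T\ge1$,

$$
\int_0^\infty\dot d^{\,2}dt\le M_R,\qquad \int_{T/2}^\infty\dot d^{\,2}dt\le M_R/T .
$$

Also $E(w(t_0))\le M_R$, by the growth bound of Sec. II. For $T\ge2t_0$, Eq. (14) then provides a time $t_1\in[T/2,T]$ with

$$
E(w(t_1))\le M_R,\qquad \|w(t_1)\|^2\le M_R/T .
$$

For large $T$, the trapping estimate (21) applies from $t_1$ on.

For $t\ge2t_1$, the first bound in Eq. (21) gives $t'\in[t/2,t]$ with $\|w(t')\|^2\le2M_1/t$. After the time $2T$, both $\dot d$ and $d-d(\eta)$ decay exponentially. The second bound in Eq. (21) therefore gives $\|\phi-\Phi_\eta\|^2\le M/t$. The uniform estimate follows from Eq. (6). ∎

**Proof of Result 2.** The obstruction is a soliton locked to the drive. Such locking is familiar from power-balance arguments [16]; here we construct an exact solution by Lyapunov–Schmidt reduction.

Put $N=\Omega-C=\kappa F/2\gamma+O(1)$ and $\nu=\sqrt{\Omega\alpha/N}$, so that $\nu\to0$. Let $z=z_0+\nu\xi$. Differentiation shows that $u=N\Pi v$ is a steady wave of Eq. (4) whenever

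$$
\mathcal R(v):=v_{\xi\xi}-v+\tfrac12v^2-\langle v\rangle v+\frac\gamma N\partial_z^{-1}\Pi v+\frac{F}{N^2}\cos z=0. \tag{22}
$$

In this proof, integrals and Sobolev norms are taken with $d\xi$ over the circle of length $2\pi/\nu$.

On the line, $S=3\,\mathrm{sech}^2(\xi/2)$ solves $S''-S+S^2/2=0$, with $\int S=12$ and $\int S^2=24$. The kernel of $\mathcal L=\partial_\xi^2-1+S$ in $L^2(\mathbb R)$ is spanned by $S'$. We periodize $S$, which introduces only exponentially small errors, and let $P$ be the projection orthogonal to $S'$.

For small $\nu$ we have $\|\rho\|_{H^2}\le M\|P\mathcal L\rho\|_{L^2}$ for all $\rho\perp S'$. Otherwise there would be a sequence with $\nu\to0$, $\|\rho\|_{H^2}=1$ and $P\mathcal L\rho\to0$. Since $\mathcal LS'\to0$, also $\mathcal L\rho\to0$. Every local limit of $\rho$ then lies in the kernel and is orthogonal to $S'$, so it vanishes. This gives $S\rho\to0$ and $(\partial_\xi^2-1)\rho\to0$, a contradiction. Being self-adjoint on the complement of $S'$, the operator $P\mathcal L$ is thus uniformly invertible there.

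Set $v=S+\rho$ with $\rho\perp S'$. Then $|\langle v\rangle|\le M(\nu+\nu^{1/2}\|\rho\|_{L^2})$. On a ball $\|\rho\|_{H^2}\le M'\nu$, the last three terms of Eq. (22) have $L^2$ norms $O(\nu)$, $O(\nu^2)$ and $O(\nu^{3/2})$, with leading constants independent of $M'$. Their Lipschitz constants, and that of $\rho^2$, are $O(\nu^{1/2})$. The contraction principle gives $\rho=O(\nu)$, continuous in $z_0$, such that $\mathcal R(v)=\ell S'$ for a number $\ell(z_0)$.

Multiply by $v_\xi$ and integrate. The first four terms of Eq. (22) drop out, and

$$
\ell\int S'v_\xi=\frac{\gamma\nu}{N}\Big(\frac{F}{\gamma N}\int v\sin z-\int(\Pi v)^2\Big)=\frac{24\gamma\nu}{N}\Big(\frac{\sin z_0}{\kappa}-1+o(1)\Big),
$$

uniformly in $z_0$. The integral on the left is positive. Hence $\ell$ changes sign between $z_0=0$ and $z_0=\pi/2$, and vanishes somewhere in between. The resulting wave has height $\sim3N$, whereas $\|U\|_\infty\le d-\sigma=O(1)$. The two waves are therefore distinct. ∎

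**Proof of Result 3(a).** For $g=0.12$ we have $d>d_c$, so the carrier $U_+$ satisfies $\|U_+'\|_\infty<2\gamma$.

For $g=-0.12$ we have $C=8.2$. Then $|\Delta_1|>7.36$, $|\Delta_2|>6.8$ and $|\Delta_k|>0.83$ for all $k$. In Eq. (11) write $U_-=V+\rho$, where $V$ solves the linear equation, so that $|V|_1<0.18$. The fixed-point map for $\rho$ sends the ball $|\rho|_1\le0.005$ into itself, because

$$
\frac{0.18^2}{2\cdot6.8}+\frac{2\cdot0.18\cdot0.005+0.005^2}{0.83}<0.005 .
$$

Its Lipschitz constant is at most $0.37/0.83$. Hence $U_-$ exists, and $\|U_-'\|_\infty<0.185<2\gamma$.

Take the reference $\chi U_++(1-\chi)U_-$, where $\chi$ moves linearly to its new value, 0 or 1, during the unit time after each switch of $g$. Its slope stays uniformly below $2\gamma$. After an initial transient, it solves Eq. (4) up to an error $O(e^{-\gamma(t-t_n)})$, where $t_n$ is the latest switching time. The difference $w$ between $u$ and this reference satisfies, as in Eq. (14),

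$$
\dot E(w)\le-m\|w\|^2+Me^{-2\gamma(t-t_n)} .
$$

Each switch contributes a bounded amount to the time integral, and switches occur at the rate $\omega/\pi$. The same is true of the squared distance between $\Phi_g$ and the field built from $b$ and the reference. This gives Eq. (10). ∎

**Proof of Result 3(b).** We construct the periodic carrier by time-averaged estimates, as in Ref. [10]. Take the periodic solution $b$ of Eq. (4). We seek a periodic solution of

$$
(1+\alpha k^2)\dot U_k+\big(\gamma-ik\Delta_k(t)\big)U_k=F(\sin z)_k-(UU_z)_k. \tag{23}
$$

Let a bar denote the average over a period, and put $[U]=\sum_k|k|\max_t|U_k|$. By variation of constants, a periodic source $n_k$ on the right produces a periodic response bounded by $(\gamma^{-1}+2\pi/\omega)\overline{|n_k|}$.

Let $V$ be the response to $F\sin z$ alone, and put $s=[V]$. Its amplitude is an exponentially damped integral with phase $\int d\,dt/(1+\alpha)$. For large $\eta$, either $|d|$ or $|\dot d|$ exceeds $m\eta$ at each time. Van der Corput's lemma [17] then gives $s=O(\eta^{-1/2})$.

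Truncate Eq. (23) to finitely many modes, multiply the nonlinear term by a parameter in $[0,1]$, and write $U=V+\rho$. Suppose that a periodic solution has $[\rho]=s$. Multiply the equation for $\rho$ by $-\partial^6\rho$ and average. The identity $\langle\partial^3(UU_z),\partial^3U\rangle=\frac72\langle U_zU_{zzz}^2\rangle$ gives

$$
\gamma\,\overline{\|\partial^3\rho\|^2}\le Ms\,\overline{\|\partial^3U\|^2}+Ms^3 .
$$

For small $s$ it follows that $\overline{\|\partial^3U\|^2}\le Ms^2$. Then

$$
[\rho]\le M\,\overline{|UU_z|_1}\le M\,\overline{\|\partial^3U\|^2}\le Ms^2<s,
$$

which is a contradiction.

By the Leray–Schauder theorem, each truncation has a periodic solution with $[U]\le2s$. Each mode is equicontinuous in time, so a subsequence converges uniformly to a solution of Eq. (23) with the same bound.

Put $\Phi=b+U/f$. For any solution $\phi$, the function $w=f(\phi-\Phi)$, which may have nonzero mean, satisfies Eq. (13) with zero right-hand side. Hence $\dot E(w)\le-(\gamma-s)\|w\|^2$. For $s<\gamma$, the quantities $E(w)$ and $\|w_t\|$ are bounded, and $\|w\|^2$ is integrable. Therefore $\|w\|\to0$, and Eq. (6) gives uniform convergence. ∎

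**The scaling law.** Finally, we determine how long each mode takes to be controlled. Apply a constant force $\eta>\eta_c$. Let $\psi=\phi-\Phi_\eta$, and let $e_k=(1+\alpha k^2)|\psi_k|^2$ be the energy of its mode $k\ge1$. Fix $0<\theta<R$. Define $\tau_k$ as the least time after which $e_k\le\theta$ for all solutions with $E(\psi(0))\le R$.

**Result 4.** *For all sufficiently large $k$,*

$$
mk^2\le\tau_k\le Mk^2, \tag{24}
$$

*where $m$ and $M$ depend on the parameters, $R$ and $\theta$.*

The upper bound follows from Eq. (9), which gives $e_k\le M(1+\alpha k^2)/t$. It holds equally for the signal (8) and the states covered by Result 1.

For the lower bound, let $\psi(0)$ be a multiple of $\cos kx$ with $e_k(0)=R$. Then $\dot d=0$ and $\|w(0)\|=O(1/k)$. By Eq. (21), $\|w(t)\|\le M/k$ for all $t$. In the laboratory frame, Eq. (13) reads

$$
\dot w_k=\lambda_kw_k-i\mu_k\big(Uw+\tfrac12w^2\big)_k,\qquad \mu_k=\frac{k}{1+\alpha k^2},\quad \lambda_k=-\frac{\gamma+ikC}{1+\alpha k^2}.
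$$

Put $v_k=w_k-i\mu_k(Qw)_k/\Omega$, so that $v_k-w_k=O(k^{-2})$. Since $Q_t=-\Omega U$, the coupling to the carrier cancels:

$$
\dot v_k=\lambda_kw_k-\frac{i\mu_k}{2}(w^2)_k-\frac{i\mu_k}{\Omega}(Qw_t)_k .
$$

Equation (13) and the boundedness of $\Lambda\partial^2$ on $L^1$ give

$$
|(Qw_t)_k|\le\frac{\langle|\partial(Qw_t)|\rangle}{k}\le\frac{M\|w\|}{k}.
$$

Also $|(w^2)_k|\le\|w\|^2$ and $\lambda_k,\mu_k=O(1/k)$. Hence $\dot v_k=\lambda_kv_k+O(k^{-3})$. As $\mathrm{Re}\,\lambda_k=O(k^{-2})$, we obtain

$$
|w_k(t)|\ge|w_k(0)|-Mk^{-2}-Mtk^{-3}.
$$

Since $|w_k(0)|=|f|\sqrt{R/(1+\alpha k^2)}$, the energy $e_k$ stays above $\theta$ until a time $mk^2$. ∎

## V. Conclusion and discussion

We have proved that a predetermined uniform force removes STC from the drift-wave equation for all initial states below any given energy. The mechanism has two stages. A pulse detunes the drive until the slope of the carrier wave is too small to feed any perturbation. A much weaker force then holds the laminar wave. The sustained force is of order $\sqrt\epsilon$, whereas global control by a positive constant force alone requires $\epsilon/2$ asymptotically.

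The controlling time grows quadratically with the wave number. The exponential fit of Ref. [5] was obtained from relative deviations in 13 modes under a sinusoidal signal, so it measures a different quantity. Equation (24) shows that slaving by the mean does not in itself impose exponentially long times.

Several limitations remain. Our pulse is slightly higher than the amplitude 0.1 of Ref. [5], and its duration $T_R$ has not been evaluated numerically. The square wave of Result 3(a) allows a burst after each switch. Result 3(b) requires a large amplitude, so the particular window $\omega=0.756$, $\eta=0.1$ is still supported only by simulation.
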